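\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{overview}{Overview}
\newtheorem*{cvkclass}{Coarse van Kampen obstruction class}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gs}{\sigma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cobdim}{cobdim}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\eC}[1][*]{\mathrm{C}^{#1}_{\zz_2}}
\newcommand{\eH}[1][*]{\mathrm{H}^{#1}_{\zz_2}}
\newcommand{\eCx}[1][*]{\mathrm{CX}^{#1}_{\zz_2}}
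\newcommand{\eHx}[1][*]{\mathrm{HX}^{#1}_{\zz_2}}

\begin{document}

\title{Coarse van Kampen obstruction and free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Banerjee's theorem that coarse obstruction dimension does not decrease under coarse embeddings. We express the coarse cohomology of the configuration space through complexes of simplices that are far from the diagonal compared with their size. For $\ell^\infty$ these complexes are free resolutions. The existence and the naturality of the coarse van Kampen obstruction class both follow from this fact.
\end{abstract}

\maketitle

\section{Introduction}

The embedding obstruction of van Kampen~\cite{VK} comes from the involution that exchanges the two points of a pair $(x,y)\in X^2$. This involution is free off the diagonal $\delta(X)$. For a polyhedron $X$, the space $X^2-\delta(X)$ therefore maps equivariantly to $S^\infty$, and the obstruction classes are pulled back from $\rr P^\infty$. They are natural for embeddings because $S^\infty$ is contractible, so that the map is unique up to equivariant homotopy.

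In large scale geometry the relevant maps are \emph{coarse embeddings}. These are the maps $f:X\to Y$ of metric spaces that satisfy
\[
\rho_-(d(x,y))\leq d(f(x),f(y))\leq \rho_+(d(x,y))
\]
for some non-decreasing functions $\rho_\pm:[0,\infty)\to[0,\infty)$ tending to infinity. Bestvina, Kapovich and Kleiner~\cite{BKK} brought van Kampen's method into this setting. Banerjee~\cite{Ban} then gave it a cohomological form, based on Roe's coarse cohomology~\cite{Roe} and on the coarse cohomology of complements of Banerjee and Okun~\cite{BO}. To a separable metric space $X$ he associates classes
\[
cvk^n(X)\in \eHx[n](X^2-\delta(X)),\qquad n\geq 2,
\]
by pulling back from $\ell^\infty$. The \emph{coarse obstruction dimension} $\cobdim(X)$ records the top degree in which these classes are nonzero. His main theorem is the following.

\begin{Theorem}[Banerjee]\label{t:main}
Let $X$ and $Y$ be separable metric spaces. If there is a coarse embedding $X\to Y$, then $\cobdim(X)\leq\cobdim(Y)$.
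\end{Theorem}

The substance of the theorem lies in two facts, which are needed even to define $cvk^n$.
\begin{itemize}
\item[(A)] The group $\eHx[n]((\ell^\infty)^2-\delta(\ell^\infty))$ is $\zz_2$ for every $n\geq2$.
\item[(B)] All coarse embeddings $X\to\ell^\infty$ induce the same homomorphism on this group.
\end{itemize}
The only earlier proof we know is the original one. There (A) is deduced from a general computation for uniformly and locally acyclic spaces \cite[Theorem~3.8]{Ban}. That computation passes through boundedly supported cohomology, Honkasalo's equivariant Alexander--Spanier theory, and controlled fillings of simplices by subdivided singular chains. Fact (B) is proved by a further controlled homotopy, built in annuli around the diagonal \cite[Proposition~6.1 and Lemma~6.2]{Ban}.

We obtain both facts from one elementary lemma. Consider the tuples of points of $X^2$ whose distance from $\delta(X)$ exceeds a given function $\mu$ of their diameter. They form a complex $K_\mu(X)$ with a free involution, and a cochain is coarse precisely when it vanishes on one of these complexes. The lemma says that $K_\mu(\ell^\infty)$ is acyclic, so that it can play the part of $S^\infty$. Then (A) and (B) follow from the uniqueness of free resolutions. No singular chains or subdivisions occur. No chain homotopy has to be estimated either, since any homotopy with values in $K_\mu(\ell^\infty)$ will do.

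Several ingredients are borrowed. The definitions, and the deduction of Theorem~\ref{t:main} from (A) and (B), are Banerjee's. A condition like the one defining $K_\mu$ describes the domain of the filling map in \cite[Lemma~4.8]{Ban}, and our Proposition~\ref{p:limit} uses the same kind of exact sequence as \cite[Proposition~4.4]{Ban}. Limits over growth functions also appear in the expanding neighborhoods of~\cite{BO}. The acyclicity proof combines two classical devices: contracting $S^\infty$ through a spare coordinate (compare \cite[Example~1B.3]{Hat}) and contiguity of simplicial maps \cite[\S3.5]{Spa}. What we add is that the complexes $K_\mu$ compute the cohomology directly and are acyclic for $\ell^\infty$. We do not reprove the general computation of~\cite{Ban}, which has other applications there. No result of~\cite{Ban} or~\cite{BO} is used below.

\begin{overview}
Section~\ref{s:prelim} contains the definitions and the one textbook result that we need. In Section~\ref{s:comp} we describe the coarse cohomology in terms of the complexes $K_\mu$. In Section~\ref{s:linfty} we prove the acyclicity lemma and (A). In Section~\ref{s:cvk} we prove (B) and the main theorem, in the form for coarse expanding maps given in \cite[Theorem~6.4]{Ban}.
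\end{overview}

\section{Preliminaries}\label{s:prelim}

\subsection{Simplices and cochains}
Let $X$ be a nonempty metric space. We give $X^2$ the sup metric and let $\zz_2$ act by exchanging the factors. An \emph{$n$-simplex} is an ordered tuple $\gs=(z_0,\dots,z_n)$ of points $z_i=(x_i,y_i)\in X^2$, with repetitions allowed. Its \emph{diameter} and \emph{height} are
\[
\diam\gs=\max_{i,j}d(z_i,z_j),\qquad h(\gs)=\min_i d(x_i,y_i).
\]
A \emph{complex} is a set $K$ of simplices closed under passing to faces, that is, to nonempty subtuples. The complex of all simplices is written $\Sigma(X)$. We let $\Ch_*(K)$ be the complex of finite integral chains, with the usual boundary $\partial$ and the augmentation sending each $0$-simplex to $1$. If $K$ is $\zz_2$-invariant, we put
\[
\eC(K)=\Hom_{\zz[\zz_2]}(\Ch_*(K),\zz_2)
\]
and write $\eH(K)$ for its cohomology. Thus a cochain is an invariant $\zz_2$-valued function on simplices.

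\subsection{Coarse cohomology of the configuration space}
Call a set $S\subset\Sigma(X)$ \emph{thin} if, for every $r\geq0$, the height is bounded on $\{\gs\in S\mid \diam\gs\leq r\}$. The cochains with thin support form a subcomplex
\[
\eCx(X^2-\delta(X))\subset\eC(\Sigma(X)),
\]
whose cohomology is $\eHx(X^2-\delta(X))$.

This is the complex of \cite[Sections~3 and~5]{Ban} with coefficients in $\zz_2$. Indeed, let $\Delta$ be the set of constant simplices, and let $\Delta_{\delta(X)}$ consist of those at points of $\delta(X)$. The condition in~\cite{Ban} is that the part of the support in any metric neighborhood of $\Delta$ lies in some metric neighborhood of $\Delta_{\delta(X)}$, for the sup metric on tuples. It is equivalent to thinness because
\[
\tfrac12\diam\gs\leq d(\gs,\Delta)\leq\diam\gs,
\qquad
\tfrac12h(\gs)\leq d(\gs,\Delta_{\delta(X)})\leq h(\gs)+\diam\gs .
\]

\subsection{Coarse expanding maps}
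Written out in terms of distances, \cite[Definition~5.4]{Ban} says that $f:X\to Y$ is \emph{coarse expanding} if for every $r$ there is an $s$ such that, for all $x,y\in X$,
\begin{equation}\label{e:exp}
d(x,y)\leq r\ \Rightarrow\ d(f(x),f(y))\leq s,
\qquad
d(f(x),f(y))\leq r\ \Rightarrow\ d(x,y)\leq s.
\end{equation}
Coarse embeddings have this property, and it is preserved by composition. We also write $f$ for the equivariant map $\Sigma(X)\to\Sigma(Y)$ that applies $f\times f$ to each vertex.

The preimage under $f$ of a thin set $S$ is thin. To see this, suppose $f(\gs)\in S$. A bound on $\diam\gs$ gives a bound on $\diam f(\gs)$ by the first implication, hence on $h(f(\gs))$ by thinness, hence on $h(\gs)$ by the second implication. So $f$ induces a map $f^*:\eHx(Y^2-\delta(Y))\to\eHx(X^2-\delta(X))$, and $(g\circ f)^*=f^*g^*$.

\subsection{Free resolutions}
We use the standard comparison lemma \cite[Lemma~I.7.4 and Theorem~I.7.5]{Bro}.

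\begin{Lemma}\label{l:comparison}
Let $G$ be a group. Let $P_*\to\zz$ and $Q_*\to\zz$ be augmented non-negative chain complexes of free $\zz[G]$-modules, and suppose that $Q_*\to\zz\to0$ is exact, so that $Q_*$ is a free resolution. Then there is an augmentation-preserving equivariant chain map $P_*\to Q_*$, and any two such maps are equivariantly chain homotopic. If $P_*$ is also a free resolution, every such map is an equivariant chain homotopy equivalence.
\end{Lemma}

For $G=\zz_2=\langle T\rangle$, one free resolution has a copy of $\zz[G]$ in each degree, with differentials alternately $1-T$ and $1+T$. These become zero on applying $\Hom_{\zz[G]}(-,\zz_2)$. Hence, for every free resolution $Q_*$, the complex $\Hom_{\zz[G]}(Q_*,\zz_2)$ has cohomology $\zz_2$ in each degree $\geq0$.

\section{Computation of equivariant coarse cohomology}\label{s:comp}

Let $\cM$ be the set of continuous non-decreasing functions $[0,\infty)\to[0,\infty)$, directed by the pointwise order. For $\mu\in\cM$ define
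\[
K_\mu(X)=\{\gs\in\Sigma(X)\mid h(\gs)>\mu(\diam\gs)\}.
\]
Passing to a face cannot lower the height or raise the diameter, so $K_\mu(X)$ is a complex. It is invariant, and it shrinks as $\mu$ grows. None of its vertices lies on $\delta(X)$, so $\zz_2$ acts freely on its ordered simplices. Thus $\Ch_*(K_\mu(X))$ consists of free $\zz[\zz_2]$-modules.

\begin{Lemma}\label{l:thin}
A set $S\subset\Sigma(X)$ is thin if and only if it is disjoint from $K_\mu(X)$ for some $\mu\in\cM$. If $f:X\to Y$ is coarse expanding and $\mu\in\cM$, then $f(K_\nu(X))\subset K_\mu(Y)$ for all sufficiently large $\nu\in\cM$.
\end{Lemma}

\begin{proof}
Outside $K_\mu(X)$, simplices of diameter at most $r$ have height at most $\mu(r)$. So any set disjoint from $K_\mu(X)$ is thin. Conversely, let $S$ be thin. Choose a non-decreasing sequence $b_k\geq0$ such that $b_k$ bounds the heights of the simplices of $S$ of diameter at most $k+1$. The piecewise linear function with $\mu(k)=b_k$ for $k=0,1,2,\dots$ satisfies $h(\gs)\leq\mu(\diam\gs)$ on $S$. For the last assertion, apply this to the thin set $f^{-1}(\Sigma(Y)-K_\mu(Y))$.
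\end{proof}

\begin{Prop}\label{p:limit}
For $n\geq2$ there is an isomorphism, natural for coarse expanding maps,
\[
\eHx[n](X^2-\delta(X))\cong\varinjlim_{\mu\in\cM}\eH[n-1](K_\mu(X)).
\]
\end{Prop}

\begin{proof}
Restriction of cochains gives a sequence
\[
0\to\eCx(X^2-\delta(X))\to\eC(\Sigma(X))\to\varinjlim_\mu\eC(K_\mu(X))\to0 .
\]
It is exact on the right because cochains extend by zero. Lemma~\ref{l:thin} shows that it is exact in the middle and natural for coarse expanding maps.

Fix $a\in\delta(X)$. The cone operator $D(z_0,\dots,z_k)=(a,z_0,\dots,z_k)$ on $\Ch_*(\Sigma(X))$ is equivariant and satisfies $\partial D+D\partial=\mathrm{id}$ in positive degrees. So the middle complex has no cohomology in positive degrees. Since cohomology commutes with direct limits, the connecting homomorphism is the required isomorphism.
\end{proof}

\section{Coarse cohomology of the configuration space of \texorpdfstring{$\ell^\infty$}{l-infinity}}\label{s:linfty}

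The next lemma is the only geometric step in the proof. A cycle needs just finitely many coordinates of $\ell^\infty$ to stay away from the diagonal, and we use one of the others to contract it.

\begin{Lemma}\label{l:acyclic}
For every $\mu\in\cM$, the complex $\Ch_*(K_\mu(\ell^\infty))$ is a free resolution of $\zz$ over $\zz[\zz_2]$.
\end{Lemma}

\begin{proof}
Put $K=K_\mu(\ell^\infty)$. It is nonempty and its chain modules are free, so it remains to show that every reduced cycle $c$ in $K$ bounds in $K$. Regard a point $z=(x,y)$ of $(\ell^\infty)^2$ as a bounded sequence of points $z^k=(x^k,y^k)\in\rr^2$, $k\in\nn$.

For each simplex $\gs$ of $c$ and each vertex $(x,y)$ of $\gs$ we have $\|x-y\|_\infty>\mu(\diam\gs)$, so we can select an index $k$ with
\begin{equation}\label{e:witness}
|x^k-y^k|>\mu(\diam\gs).
\end{equation}
Only finitely many indices are selected. Let $m$ be one that is not. Take $M>0$ larger than $\mu(\diam\gs)$ for every simplex $\gs$ of $c$. Let $p\in(\ell^\infty)^2$ be the point with $p^m=(M,0)$ and $p^k=(0,0)$ for $k\neq m$.

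We deform the identity $F_0$ of $(\ell^\infty)^2$ to the constant map $F_2\equiv p$ in two stages. For $0\leq t\leq1$, the map $F_t$ replaces $z^m$ by $(1-t)z^m+tp^m$ and fixes the other coordinates. For $1\leq t\leq2$, we set $F_t(z)=(2-t)F_1(z)+(t-1)p$. Each $F_t$ is $1$-Lipschitz, and each path $t\mapsto F_t(z)$ is continuous. For every simplex $\gs$ of $c$ and every $t$,
\[
h(F_t\gs)>\mu(\diam\gs)\geq\mu(\diam F_t\gs).
\]
The first inequality holds for $t\leq1$ because the coordinates in~\eqref{e:witness} have not moved. It holds for $t\geq1$ because the $m$-th coordinate of every vertex is then $(M,0)$. Thus $F_tc$ is a reduced cycle in $K$ for all $t\in[0,2]$.

We claim that its homology class is locally constant in $t$. Fix $t$ and a simplex $\gs=(z_0,\dots,z_n)$ of $c$. The simplex
\[
(F_sz_0,\dots,F_sz_n,F_tz_0,\dots,F_tz_n)
\]
belongs to $K$ when $s=t$. The inequality defining $K$ is strict and $\mu$ is continuous, so this simplex belongs to $K$ for all $s$ near $t$. Hence so do the faces of it that make up the prism
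\[
P\gs=\sum_{i=0}^n(-1)^i(F_sz_0,\dots,F_sz_i,F_tz_i,\dots,F_tz_n).
\]
As $c$ is finite, $Pc$ is a chain in $K$ for $s$ near $t$. The usual identity $\partial P+P\partial=F_t-F_s$ gives $\partial Pc=F_tc-F_sc$, which proves the claim.

It follows that $c$ is homologous in $K$ to $F_2c$. This cycle lies in the subcomplex of simplices $(p,\dots,p)$, which has the homology of a point. So $c$ bounds.
\end{proof}

\begin{Corollary}\label{c:linfty}
For every $n\geq2$ we have $\eHx[n]((\ell^\infty)^2-\delta(\ell^\infty))\cong\zz_2$.
\end{Corollary}

\begin{proof}
By Lemmas~\ref{l:acyclic} and~\ref{l:comparison}, each group $\eH[n-1](K_\mu(\ell^\infty))$ is $\zz_2$, and for $\mu\leq\nu$ the inclusion $K_\nu(\ell^\infty)\subset K_\mu(\ell^\infty)$ induces an isomorphism. Now apply Proposition~\ref{p:limit}.
\end{proof}

\section{Coarse van Kampen obstruction}\label{s:cvk}

\begin{Prop}\label{p:unique}
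If $f,g:X\to\ell^\infty$ are coarse expanding maps and $n\geq2$, then $f^*=g^*$ on $\eHx[n]((\ell^\infty)^2-\delta(\ell^\infty))$.
\end{Prop}

\begin{proof}
By Proposition~\ref{p:limit}, any class is represented by some $\alpha\in\eH[n-1](K_\mu(\ell^\infty))$. By Lemma~\ref{l:thin}, there is a $\nu$ such that $f$ and $g$ both send $K_\nu(X)$ into $K_\mu(\ell^\infty)$. The two chain maps
\[
f,g:\Ch_*(K_\nu(X))\to\Ch_*(K_\mu(\ell^\infty))
\]
are equivariant and preserve augmentations. Their source is free, and their target is a free resolution by Lemma~\ref{l:acyclic}. So they are equivariantly chain homotopic by Lemma~\ref{l:comparison}. Hence $f^*\alpha=g^*\alpha$ in $\eH[n-1](K_\nu(X))$, and therefore in the direct limit.
\end{proof}

The definitions of \cite[Section~6]{Ban} are now justified.

\begin{cvkclass}
For $n\geq2$, let $e^n$ be the nonzero element of the group in Corollary~\ref{c:linfty}. Let $X$ be separable, with a dense sequence $q_1,q_2,\dots$. Fr\'echet's map $x\mapsto(d(x,q_k)-d(q_1,q_k))_k$ embeds $X$ isometrically in $\ell^\infty$, so there is a coarse expanding map $g:X\to\ell^\infty$. Put
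\[
cvk^n(X)=g^*(e^n)\in\eHx[n](X^2-\delta(X)).
\]
By Proposition~\ref{p:unique}, every coarse expanding $g$ gives the same class.
\end{cvkclass}

\begin{Definition}[Coarse obstruction dimension]
Let $X$ be a separable metric space. We set $\cobdim(X)=0$ if $X$ is bounded, and otherwise
\[
\cobdim(X)=\sup\bigl(\{1\}\cup\{n\geq2\mid cvk^n(X)\neq0\}\bigr),
\]
which may be infinite.
\end{Definition}

Since coarse embeddings are coarse expanding, the following statement contains Theorem~\ref{t:main}.

\begin{Theorem}
Let $f:X\to Y$ be a coarse expanding map of separable metric spaces. Then $f^*(cvk^n(Y))=cvk^n(X)$ for all $n\geq2$, and $\cobdim(X)\leq\cobdim(Y)$.
\end{Theorem}

\begin{proof}
Choose a coarse expanding map $g:Y\to\ell^\infty$. Then $g\circ f$ is coarse expanding as well, so
\[
cvk^n(X)=(g\circ f)^*(e^n)=f^*(cvk^n(Y)).
\]
If $X$ is bounded, the inequality is trivial. If $X$ is unbounded, then so is $Y$, by the second implication in~\eqref{e:exp}. Moreover $cvk^n(X)\neq0$ forces $cvk^n(Y)\neq0$, so $\cobdim(X)\leq\cobdim(Y)$.
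\end{proof}

\end{document}
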